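\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{tikz}
\usepackage{hyperref}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem,style=definition]{definition}

\newcommand{\FF}{\mathcal{F}}

\title{Monotone strings and forbidden patterns: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider intersection graphs of increasing curves that start on a common
horizontal line, with the vertices ordered along that line. Feuilloley, Habib
and Sorondo proved that finitely many forbidden patterns cannot characterize
these ordered graphs. They also proved a stronger form, in which a
pattern-avoiding graph may be represented with a different ordering. We give a
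short, self-contained proof of both statements.

First, we observe that the complement of the square of a cycle, sorted by
residues modulo~4, is an obstruction for the ordered statement.

Second, we show that two copies of this graph and two additional vertices
suffice for the stronger statement. No ordering gadget is needed.
\end{abstract}

\section{Introduction}

\subsection{Context, problem and motivation}

\paragraph*{A motivating example}
Sort a family of intervals by left endpoint. If $x<y<z$ and the interval $x$
meets $z$, then it also meets $y$. Conversely, every ordered graph that obeys
this rule comes from intervals. Thus a geometric class is described by
forbidding one small ordered configuration, called a \emph{pattern}. Grounded
L-shapes have a similar description with two patterns~\cite{JT19}.

\paragraph*{A class with no such description}
The main impossibility result of Feuilloley, Habib and Sorondo~\cite{FHS26}
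concerns increasing curves that start on a horizontal line. The ordered graphs
that they define are the \emph{constrained monotone string graphs} (see
Section~\ref{sec:definitions} for the definitions).

\begin{restatable}[\cite{FHS26}]{theorem}{thmOrdered}\label{thm:ordered}
Constrained monotone string graphs cannot be characterized by finitely many
patterns.
\end{restatable}

One could still hope for patterns whose absence guarantees a representation
with \emph{some} ordering of the curves. The strong form of the result, which
we state in an equivalent wording, excludes this too.

\begin{restatable}[\cite{FHS26}]{theorem}{thmStrong}\label{thm:strong}
Let $\FF$ be a finite set of patterns that every constrained monotone string
graph avoids. Then some graph has an ordering that avoids $\FF$, but has no
grounded monotone string representation, whatever the grounding ordering.
\end{restatable}

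\subsection{Contributions}

We give a simpler proof of these two theorems. We keep the strategy
of~\cite{FHS26}: force a long cycle of strict inequalities between the heights
of the strings, so that a small pattern cannot see all of it. What changes is
the graphs, and the way we deal with an unknown ordering.

\paragraph*{An obstruction with a single type of triplet}
Height inequalities come from certain triplets of vertices. The obstructions
of~\cite{FHS26}, the cocomparability suns, have nine groups of edges, and their
triplets are listed in eight cases. We use the complement of the square of a
cycle instead. Its triplets are exactly $(v-1,v,v+2)$ for odd $v$
(Section~\ref{sec:ordered}).

\paragraph*{Two vertices instead of an ordering gadget}
For Theorem~\ref{thm:strong}, the proof in~\cite{FHS26} attaches a long cycle
to a sun. It then extends the Cycle Lemma of~\cite{CFMTV18,JT19} to strings
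with multiple crossings, which fixes the ordering up to cyclic shifts and
reversal. Finally, it analyzes four configurations of shifts, and the reversal.

All these steps disappear here, because we never determine the ordering. We
join two copies of the obstruction through two new vertices. In any
representation, the highest odd string of one of the copies then gives a
contradiction (Section~\ref{sec:strong}).

\subsection{Perspectives}

It is conjectured in~\cite{FHS26} that the unordered class has no finite
pattern characterization at all, even by patterns that grounding orderings are
allowed to contain. We do not settle this conjecture.

\section{Related work}

\paragraph*{Heights of strings}
Lemmas~\ref{lem:heights} and~\ref{lem:drawing} below are the two-orderings
characterization of Pach and Tomon~\cite[Lemmas 12 and 13]{PT20}, in the form
given to it in~\cite{FHS26}. We include proofs, which follow those of Pach and
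Tomon. A shear replaces the conversion from $x$-monotone to increasing curves
carried out in~\cite{FHS26}.

\paragraph*{Prescribed orderings}
Lemma~\ref{lem:alternate} is a standard fact, valid for all outer-string
representations~\cite{BCKR24,AJKS26}. Jel\'inek and T\"opfer~\cite{JT19} place
mirrored copies of an obstruction side by side, so that one copy survives every
cyclic shift allowed by the Cycle Lemma. Our use of two copies is inspired by
theirs.

\section{Formal definitions}\label{sec:definitions}

\paragraph*{Ordered graphs and patterns}
Graphs are finite and simple. An \emph{ordered graph} is a graph with a total
ordering of its vertices. A \emph{pattern} is a finite ordered set in which
some pairs are required to be edges and some are required to be non-edges. An
ordered graph \emph{contains} the pattern if some order-preserving injection of
the pattern into its vertices meets these requirements, and \emph{avoids} it
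otherwise. A set of patterns \emph{characterizes} the class of ordered graphs
that avoid all its members.

\paragraph*{Monotone strings}
A \emph{grounded monotone string} is a curve $\{(f(t),t):0\le t\le h\}$, where
$f$ is continuous and strictly increasing. Its \emph{height} is $h$ and its
\emph{grounding point} is $(f(0),0)$. A \emph{grounded monotone string
representation} of a graph gives each vertex $v$ such a string, with function
$f_v$, so that two strings meet exactly when their vertices are adjacent. The
grounding points are distinct, and their left-to-right order is the
\emph{grounding ordering}. The ordered graphs obtained in this way are the
\emph{constrained monotone string graphs}.

\begin{definition}
In an ordered graph, $(x,y,z)$ is a \emph{cocomparability triplet}, or simply a
\emph{triplet}, if $xz$ is an edge, $y$ lies between $x$ and $z$, and $y$ is
adjacent to neither. We call $y$ the \emph{middle} and $x,z$ the \emph{ends},
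and we identify $(x,y,z)$ with $(z,y,x)$. A \emph{height function} is a real
function $h$ on the vertices such that $h(y)<h(x)$ and $h(y)<h(z)$ for every
triplet $(x,y,z)$.
\end{definition}

A height function remains one if we delete vertices or reverse the ordering.

\section{Toolbox: from strings to height functions and back}

\begin{lemma}\label{lem:heights}
In a grounded monotone string representation, the heights of the strings form a
height function for the grounding ordering.
\end{lemma}

\begin{proof}
Let $(x,y,z)$ be a triplet, and let the strings of $x$ and $z$ meet at
height~$t$. The value $f_y$ starts strictly between $f_x$ and $f_z$, and never
equals either. By continuity, the string of $y$ cannot reach height $t$, where
$f_x(t)=f_z(t)$.
\end{proof}

\begin{lemma}\label{lem:drawing}
An ordered graph $(G,<)$ with a height function is a constrained monotone
string graph.
\end{lemma}

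\begin{proof}
Identify the vertices with integers, in increasing order. It suffices to find a
drawing with piecewise linear functions $f_v$, not necessarily increasing, such
that $f_v(0)=v$. Indeed, for large $L$, replacing every $f_v(t)$ by $f_v(t)+Lt$
makes the functions increasing, and preserves grounding points and
intersections.

We use induction, starting from the empty graph. Let $u$ minimize the height
function, so that $u$ is not an end of any triplet. Draw $G-u$ and translate
the drawing up by~$3$. Choose $\varepsilon>0$ with $\varepsilon|v-u|<\frac12$
for all $v$, and for $v\ne u$ let
\[
a_v=\begin{cases}
u+\varepsilon(v-u)&\text{if $v$ is adjacent to $u$,}\\
v&\text{otherwise.}
\end{cases}
\]
Extend the string of $v$ by the polygonal line $(v,0),(a_v,1),(a_v,2),(v,3)$.
Represent $u$ by the polygonal line $(u,0),(u-\frac12,1),(u+\frac12,2)$. This
line meets exactly the strings of the neighbors of $u$.

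It remains to check that two other vertices $v<w$ whose extensions meet are
adjacent. Such a meeting requires $a_v\ge a_w$. Since every $a_x$ is on the
same side of $u$ as $x$, the vertices $v$ and $w$ are on the same side of $u$.
By symmetry, assume $u<v<w$. Then $a_w\le a_v\le v<w$, so $w$ is adjacent to
$u$. The vertex $v$ is not adjacent to $u$, since otherwise $a_v<a_w$. As
$(u,v,w)$ is not a triplet, $vw$ is an edge.
\end{proof}

\begin{corollary}\label{cor:local}
Let $\FF$ be a set of patterns, each on fewer than $m$ vertices, that every
constrained monotone string graph avoids. If every induced ordered subgraph of
$(G,<)$ on fewer than $m$ vertices has a height function, then $(G,<)$
avoids~$\FF$.
\end{corollary}

\begin{proof}
Otherwise, the vertices of an occurrence of a pattern would induce, by
Lemma~\ref{lem:drawing}, a constrained monotone string graph containing that
pattern.
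\end{proof}

\section{No pattern characterization in the ordered setting}\label{sec:ordered}

\paragraph*{The obstruction and its triplets}

\begin{definition}
For $k\ge2$, the graph $W_k$ has vertex set $\mathbb Z_{4k}$, and two distinct
vertices are adjacent unless they differ by $\pm1$ or $\pm2$. Let $R_i$ be the
set of vertices congruent to $i$ modulo~$4$. We order $W_k$ by
\[
R_0<R_1<R_3<R_2,
\]
and arbitrarily inside each set.
\end{definition}

Each $R_i$ is a clique. The graph is connected, because $i$ and $i+1$ are both
adjacent to $i+4$.

\begin{lemma}\label{lem:triplets}
The triplets of $(W_k,<)$ are exactly $(v-1,v,v+2)$ for odd $v$.
\end{lemma}

\begin{proof}
The middle $v$ of a triplet has a non-neighbor on each side. As the first and
last sets $R_0$ and $R_2$ are cliques, $v$ is odd. The four non-neighbors of an
odd vertex are placed as follows.
\[
\begin{array}{c|c|c}
 & \text{left of }v & \text{right of }v\\ \hline
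v\in R_1 & v-1 & v-2,\ v+1,\ v+2\\
v\in R_3 & v-2,\ v+1,\ v+2 & v-1
\end{array}
\]
In both cases $v-1$ is alone on its side, and $v+2$ is its only neighbor among
the other three.
\end{proof}

\begin{lemma}\label{lem:delete}
For every odd vertex $s$, the following is a height function of $(W_k-s,<)$:
\[
h(s+2i)=i\quad(1\le i\le 2k-1),\qquad h=2k\text{ on }R_2,\qquad
h=2k+1\text{ on }R_0.
\]
\end{lemma}

\begin{proof}
In a triplet $(v-1,v,v+2)$ that does not use $s$, we have
$h(v+2)=h(v)+1$ and $h(v-1)\ge 2k>h(v)$.
\end{proof}

\paragraph*{Proof of the ordered statement}

\thmOrdered*

\begin{proof}
Suppose that a finite set $\FF$ characterizes the class, and choose $k\ge2$ so
that its patterns have fewer than $2k$ vertices. Any set of fewer than $2k$
vertices of $W_k$ misses an odd vertex. By Lemma~\ref{lem:delete} and
Corollary~\ref{cor:local}, $(W_k,<)$ avoids $\FF$, so it belongs to the class.
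Lemmas~\ref{lem:heights} and~\ref{lem:triplets} now give
$h(1)<h(3)<\dots<h(4k-1)<h(1)$, a contradiction.
\end{proof}

\section{Strengthening the result: arbitrary grounding orderings}\label{sec:strong}

\begin{definition}
Take two disjoint copies $W$ and $W'$ of $W_k$, with no edge between them. The
graph $H_k$ is obtained by adding a vertex $p$ with neighborhood
$R_0\cup R_0'$, and a vertex $q$ with neighborhood $R_2\cup R_2'$. We order
$H_k$ by listing $W$, then $q$, then $W'$ in reverse, then $p$. See
Figure~\ref{fig:H}.
\end{definition}

\begin{figure}[h]
\centering
\begin{tikzpicture}[x=1.25cm,
  b/.style={draw,rounded corners,minimum width=9mm,minimum height=7mm},
  c/.style={draw,circle,minimum size=6mm,inner sep=0pt}]
\node[b] (a0) at (0,0) {$R_0$};
\node[b] (a1) at (1,0) {$R_1$};
\node[b] (a3) at (2,0) {$R_3$};
\node[b] (a2) at (3,0) {$R_2$};
\node[c] (q)  at (4,0) {$q$};
\node[b] (b2) at (5,0) {$R_2'$};
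\node[b] (b3) at (6,0) {$R_3'$};
\node[b] (b1) at (7,0) {$R_1'$};
\node[b] (b0) at (8,0) {$R_0'$};
\node[c] (p)  at (9,0) {$p$};
\draw[thick] (a2)--(q)--(b2);
\draw[thick] (b0)--(p);
\draw[thick] (a0.north) to[bend left=15] (p.north);
\draw (-0.35,-0.55)--node[below]{$W$}(3.35,-0.55);
\draw (4.65,-0.55)--node[below]{$W'$}(8.35,-0.55);
\end{tikzpicture}
\caption{The ordered graph $(H_k,<)$. A thick line joins $p$ or $q$ to all
the vertices of a set. Edges inside $W$ and $W'$ are not drawn.}
\label{fig:H}
\end{figure}

\paragraph*{Small subgraphs can be represented}

\begin{proposition}\label{prop:local}
Every induced ordered subgraph of $(H_k,<)$ on fewer than $2k$ vertices has a
height function.
\end{proposition}

\begin{proof}
Such a subgraph misses an odd vertex of each copy. Delete these two vertices
from $H_k$, use Lemma~\ref{lem:delete} on each copy, and set $h(q)=2k$ and
$h(p)=2k+1$. A triplet with both ends in one copy has its middle in that copy,
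so it satisfies the required inequalities.

An edge at $q$ passes only over neighbors of $q$, and an edge from $p$ to
$R_0'$ passes only over neighbors of $p$. Hence the ends of any other triplet
are $p$ and a vertex of $R_0$, both of value $2k+1$. Its middle is not adjacent
to $p$, and so has value at most $2k$.
\end{proof}

\paragraph*{The whole graph cannot be represented}

We need the fact that two connected sets with no edge between them cannot
alternate.

\begin{lemma}\label{lem:alternate}
In an ordered graph with a height function $h$, let $X$ and $Y$ be disjoint
connected vertex sets with no edge between them, and let $x,x'\in X$. Then
either all the vertices of $Y$ lie between $x$ and $x'$, or none does.
\end{lemma}

\begin{proof}
Otherwise, some edge $yy'$ of $Y$ has exactly one endpoint between $x$ and
$x'$. Then exactly one of $x,x'$ lies between $y$ and $y'$, so some edge of $X$
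has exactly one endpoint between $y$ and $y'$. The endpoints $a<b<c<d$ of these
two edges induce only the edges $ac$ and $bd$. The triplets $(a,b,c)$ and
$(b,c,d)$ give $h(b)<h(c)<h(b)$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:global}
The graph $H_k$ has no grounded monotone string representation.
\end{proposition}

\begin{proof}
Suppose that it has one. Throughout this proof, positions and triplets refer to
its grounding ordering, which may differ from $<$. By Lemma~\ref{lem:heights},
the heights of the strings form a height function. Let $r$ be the leftmost
vertex of $W\cup W'$. Exchanging the copies if necessary, assume that
$r\in W'$. Among the odd vertices of $W$, let $v$ have a highest string.

The non-neighbors of $v$ in $W$ form the path
\[
v-1,\quad v+2,\quad v-2,\quad v+1 .
\]
Each edge of this path has an odd endpoint, which is not higher than $v$. So no
edge of the path forms a triplet with middle $v$, and the whole path lies on
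one side of $v$. In particular, $v-1$ and $v+1$ are on the same side of $v$.
Hence, for some $\sigma\in\{1,-1\}$, the vertex $v+\sigma$ lies between $v$ and
$v-\sigma$.

Let $z$ be the one of $p,q$ that is adjacent to the even vertex $v+\sigma$, and
set
\[
X=\{v,\ v+3\sigma,\ v-\sigma\}\subseteq W,\qquad
Y=\{v+\sigma,\ z\}\cup W'.
\]
The set $X$ is connected, since $v+3\sigma$ is adjacent to its other two
vertices. The set $Y$ is connected, since $W'$ is connected and contains a
neighbor of $z$. Every vertex of $X$ differs from $v+\sigma$ by $\pm1$ or
$\pm2$. It is therefore not adjacent to $v+\sigma$, and, having a different
residue modulo~$4$, not adjacent to $z$. Thus no edge joins $X$ and $Y$.

But $v+\sigma\in Y$ lies between $v$ and $v-\sigma$, whereas $r\in Y$ is to the
left of both. This contradicts Lemma~\ref{lem:alternate}.
\end{proof}

\paragraph*{Proof of the strong statement}

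\thmStrong*

\begin{proof}
Choose $k\ge2$ so that the patterns of $\FF$ have fewer than $2k$ vertices. By
Proposition~\ref{prop:local} and Corollary~\ref{cor:local}, $(H_k,<)$ avoids
$\FF$. By Proposition~\ref{prop:global}, $H_k$ has no grounded monotone string
representation.
\end{proof}

\end{document}
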